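\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\RE}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}

\begin{document}

\title[Ground states on a star graph by completing a square]
{Ground states for the NLS equation on a star graph by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the focusing nonlinear Schr\"odinger equation on a star graph
with an attractive $\delta$ vertex. Adami, Cacciapuoti, Finco and Noja proved
that the action has a minimum on the Nehari manifold when the vertex is
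strong enough. We give a short proof of their theorem by one-variable
calculus: a competitor is multiplied by a suitable constant, and a square is
completed. The resulting inequality also shows that the minimizer is unique
up to a phase and that the threshold for existence is sharp. The same square
yields the orbital stability of the ground state without spectral analysis.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a direct proof of the main theorem of \cite{ACFN}, on the
existence of ground states for the nonlinear Schr\"odinger equation (NLS) on
a star graph. The equation models a nonlinear wave at a junction of thin
guides. An attractive defect at the junction tends to trap the wave, while
the branching favors a soliton far away on a single edge. The problem is to
decide which of the two configurations has the lower action.

We first fix the notation. The graph $\GG$ consists of $N\geq2$ copies of
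$[0,\infty)$ glued at the origin. The energy space $\EE$ is the set of
$\Psi=(\psi_1,\dots,\psi_N)$ with $\psi_j\in H^1(\RE^+,\mathbb C)$ and
$\psi_1(0)=\dots=\psi_N(0)=:\Psi(0)$. We write $\|\cdot\|_p$ for the norm of
$L^p(\GG)$ and omit the index when $p=2$. For $\mu>0$ and $\alpha<0$ the
equation is
\begin{equation}\label{nls}
i\frac{d}{dt}\Phi_t=H\Phi_t-|\Phi_t|^{2\mu}\Phi_t ,
\end{equation}
where $H\Psi=-\Psi''$, with continuity and $\sum_j\psi_j'(0)=\alpha\Psi(0)$
as vertex conditions. Its mass and energy are
\[
M[\Psi]=\frac12\|\Psi\|^2,\qquad
E[\Psi]=\frac12\|\Psi'\|^2-\frac{1}{2\mu+2}\|\Psi\|_{2\mu+2}^{2\mu+2}
+\frac\alpha2|\Psi(0)|^2 .
\]
Standing waves $e^{i\omega t}\Psi$ correspond to critical points of the
action $S_\omega=E+\omega M$. The nonzero ones lie on the Nehari manifold
\[
\NN_\omega=\Big\{\Psi\in\EE\setminus\{0\}:\
\|\Psi'\|^2+\omega\|\Psi\|^2+\alpha|\Psi(0)|^2=\|\Psi\|_{2\mu+2}^{2\mu+2}\Big\},
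\]
and a \emph{ground state} is a minimizer of $S_\omega$ on $\NN_\omega$.

Throughout the paper $\omega>\alpha^2/N^2$, so that
$\tau:=|\alpha|/(N\sqrt\omega)\in(0,1)$. The two competing configurations are
the soliton on the line,
\[
\phi(x)=A\sech^{1/\mu}(\mu\sqrt\omega\,x),\qquad
A=[(\mu+1)\omega]^{\frac1{2\mu}},
\]
and the state $\Psi_\omega\in\EE$ made of $N$ equal soliton tails,
\[
(\Psi_\omega)_j(x)=\phi(x+a),\qquad \tanh(\mu\sqrt\omega\,a)=\tau .
\]
As we check in Section \ref{s:id}, their actions are, respectively,
\begin{equation}\label{levels}
d^0(\omega)=\sqrt\omega A^2\int_0^1(1-t^2)^{\frac1\mu}dt,\qquad
\sigma(\omega)=\frac N2\sqrt\omega A^2\int_\tau^1(1-t^2)^{\frac1\mu}dt .
\end{equation}
When $\alpha$ goes from $-N\sqrt\omega$ to $0$, the level $\sigma$ increases
strictly from $0$ to $Nd^0/2$. Hence there is a unique
$\alpha^*\in(-N\sqrt\omega,0]$ at which $\sigma=d^0$, and
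\begin{equation}\label{threshold}
\sigma\leq d^0\quad\Longleftrightarrow\quad\alpha\leq\alpha^* .
\end{equation}
This is the threshold defined in \cite[Section 4]{ACFN}. It is negative for
$N\geq3$. For $N=2$ it is zero and imposes no restriction.

\begin{teo}[Minimizers of the action]\label{main}
Let $\mu>0$ and $-N\sqrt\omega<\alpha<0$.
\begin{itemize}
\item[(i)] If $\alpha\leq\alpha^*$, then $S_\omega$ attains its absolute
minimum on $\NN_\omega$ at $\Psi_\omega$.
\item[(ii)] In that case the only minimizers are $e^{i\theta}\Psi_\omega$,
$\theta\in\RE$.
\item[(iii)] If $\alpha>\alpha^*$, then the infimum equals $d^0(\omega)$ and
is not attained.
\end{itemize}
\end{teo}

Part (i) already contains Theorem 1 of \cite{ACFN}, which asserts the
existence of a minimizer for $\alpha<\alpha^*$, and the identification of the
minimizer made in Theorem 4 of that paper. The case $\alpha=\alpha^*$ and
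parts (ii) and (iii) could also be extracted from the analysis there. Our
contribution is the proof.

The argument in \cite{ACFN} adapts the one used on the line in \cite{FOO}.
It develops symmetric rearrangements on $\GG$, and combines them with the
variational characterization of $\phi$ to compute the infimum for $\alpha=0$.
It then shows that a minimizing sequence has a nonzero weak limit, and that
this limit is a minimizer by the Brezis--Lieb lemma. To identify the
minimizer it lists all the stationary states and orders their actions. Later
work has streamlined this scheme and extended it widely; see
\cite{ACFN2,AST,ABD} for the energy at fixed mass and \cite{DDGST,DDL} for
the action. The existence proofs in these papers still rest on the
compactness of minimizing sequences below the soliton level. Closest in
spirit to ours is \cite{ACFN3}, where $\Psi_\omega$ is shown to be a
\emph{local} minimizer of the energy at fixed mass for $\mu<2$. There one
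freezes the value at the vertex and the mass on each edge, and reduces to
finitely many variables. That proof relies on a minimization theorem on the
half-line from \cite{AST} and on the stability theory for $N=2$.

We use none of these results, and no compactness or rearrangement. The
strategy is as follows. A point of $\NN_\omega$ maximizes the action on its
own ray, so it suffices to bound the action from below at one point of each
ray. We travel along the ray from the origin, and stop as soon as either the
modulus at the vertex reaches the height of $\Psi_\omega$, or the supremum
reaches the height of $\phi$. At that point, completing a square bounds the
action from below by a convex combination of $\sigma$ and $d^0$.

Completing the square is a classical device, associated with Bogomol'nyi
\cite{B} and Modica--Mortola \cite{MM}, and related to the proof of
Sz.-Nagy's sharp inequalities \cite{SN}. Stopping a path at the height of the
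soliton is likewise an idea from the theory on the line; see \cite{JT} for
the mountain pass characterization of $\phi$. What we add is the second
stopping condition, at the vertex, and the interpolation between the two
levels.

The same square also proves the stability theorem of \cite{ACFN}. Set
\[
D(\Phi)=\inf_{\theta\in\RE}\|\Phi-e^{i\theta}\Psi_\omega\|_{H^1} .
\]
The computation in Appendix \ref{app} shows that $\sigma''(\omega)>0$ for
every $\omega>\alpha^2/N^2$ if $\mu\leq2$, and for $\omega$ below a threshold
$\omega^*$ if $\mu>2$.

\begin{teo}[Orbital stability]\label{stab}
Let $\alpha<0$ and $\omega>\alpha^2/N^2$. Assume that $0<\mu\leq2$, or that
$\mu>2$ and $\omega<\omega^*$. There are $\delta,C>0$ with the following
property. If $[0,T)\ni t\mapsto\Phi_t\in\EE$ is continuous, $E$ and $M$ are
constant along it, and $D(\Phi_0)<\delta$, then $D(\Phi_t)\leq C\,D(\Phi_0)$
for all $t\in[0,T)$.
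\end{teo}

The Cauchy theory serves only to apply this statement to \eqref{nls}. Each
datum in $\EE$ generates a unique maximal solution, which is continuous in
$\EE$, conserves $E$ and $M$, and is global if it stays bounded in $\EE$
\cite[Section 2]{ACFN}. Thus $e^{i\omega t}\Psi_\omega$ is orbitally stable.
In \cite{ACFN} this is obtained for $\alpha<\alpha^*$ from the theory of
\cite{GSS}. The restriction on $\alpha$ is known to be unnecessary: see
\cite{ACFN3} for $\mu<2$, and \cite{AG} for a spectral approach. We do not
treat the instability for $\omega>\omega^*$, nor the excited states.

Section \ref{s:id} contains the identity for the action and the properties of
$\Psi_\omega$. Theorem \ref{main} is proved in Section \ref{s:var}. Section
\ref{s:stab} and the appendix are needed only for Theorem \ref{stab}.

\section{Variational Analysis: an identity for the action}\label{s:id}

In this section we write the action as a square plus boundary terms, and
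evaluate it on the two competing states. For $0\leq s\leq A$ put
\[
k(s)=\sqrt{\omega-\frac{s^{2\mu}}{\mu+1}},\qquad
F(s)=\int_0^s r\,k(r)\,dr=s^2\int_0^1 r\,k(rs)\,dr .
\]
The function $F$ is strictly increasing. Since $k$ is decreasing, so is
$F(s)/s^2$.

\begin{lem}\label{square}
Let $\Phi\in\EE$ with $\|\Phi\|_\infty\leq A$, let $y\in\GG$, and put
$b=|\Phi(0)|$, $m=|\Phi(y)|$. Let $\ve=-1$ on the segment from the vertex to
$y$, and $\ve=1$ elsewhere. Then
\begin{equation}\label{id}
S_\omega[\Phi]=\frac12\big\|\Phi'+\ve k(|\Phi|)\Phi\big\|^2
+2F(m)+(N-2)F(b)+\frac\alpha2b^2 .
\end{equation}
\end{lem}

\begin{proof}
The map $\rho\mapsto F(\sqrt\rho)$ is $C^1$ on $[0,A^2]$, with derivative
$k(\sqrt\rho)/2$. So $F(|\Phi|)$ is absolutely continuous on each edge, with
derivative $k(|\Phi|)\operatorname{Re}(\overline\Phi\Phi')\in L^1$, and it
vanishes at infinity. Expanding the square gives
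\[
\frac12|\Phi'|^2+\frac\omega2|\Phi|^2-\frac{|\Phi|^{2\mu+2}}{2\mu+2}
=\frac12\big|\Phi'+\ve k(|\Phi|)\Phi\big|^2-\ve\,\big(F(|\Phi|)\big)' .
\]
The integral of $-\ve(F(|\Phi|))'$ is $2F(m)-F(b)$ on an edge containing $y$,
and $F(b)$ on each of the other $N-1$ edges.
\end{proof}

Let $B=\phi(a)=A(1-\tau^2)^{1/(2\mu)}$ be the height of $\Psi_\omega$, so
that $0<B<A$. The formula for $\phi$ gives
\begin{equation}\label{ode}
\phi''=\omega\phi-\phi^{2\mu+1},\qquad
\phi'=-k(\phi)\phi\ \text{ on }[0,\infty),\qquad Nk(B)=-\alpha .
\end{equation}
In particular $N\phi'(a)=\alpha\phi(a)$. An integration by parts then shows
that $\Psi_\omega$ is a critical point of $S_\omega$, and so
$\Psi_\omega\in\NN_\omega$.

Take $y$ at the vertex in \eqref{id}. By \eqref{ode} the square vanishes for
$\Psi_\omega$. It also vanishes for $\phi$, the line being the case $N=2$,
$\alpha=0$ of the lemma. The two actions are therefore
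\begin{equation}\label{levels2}
\sigma=NF(B)+\frac\alpha2B^2,\qquad d^0=2F(A).
\end{equation}
To recover \eqref{levels}, substitute $r=A(1-t^2)^{1/(2\mu)}$, for which
$k(r)=\sqrt\omega\,t$, and integrate by parts:
\[
F(B)=\frac{\sqrt\omega\,\tau}{2}B^2
+\frac{\sqrt\omega A^2}{2}\int_\tau^1(1-t^2)^{\frac1\mu}dt .
\]
Here $N\sqrt\omega\,\tau=-\alpha$, and the same formula with $\tau=0$ gives
$F(A)$.

\section{Variational Analysis: the ground state}\label{s:var}

We now prove the main theorem. Existence follows from inequality \eqref{key}
below, and the remaining assertions from its case of equality.

\begin{proof}[Proof of Theorem \ref{main} (i)]
Let $\Psi\in\NN_\omega$. For $\lambda>0$,
\begin{equation}\label{ray}
S_\omega[\lambda\Psi]=\Big(\frac{\lambda^2}{2}
-\frac{\lambda^{2\mu+2}}{2\mu+2}\Big)\|\Psi\|_{2\mu+2}^{2\mu+2}
\leq S_\omega[\Psi],
\end{equation}
with equality only for $\lambda=1$. Choose the largest $\lambda$ for which
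$\Phi=\lambda\Psi$ satisfies
\[
b:=|\Phi(0)|\leq B\qquad\text{and}\qquad m:=\|\Phi\|_\infty\leq A ,
\]
and put $q=b^2/B^2\in[0,1]$. By maximality, $q=1$ or $m=A$. In both cases
\[
m\geq B\qquad\text{and}\qquad 2(1-q)F(m)=(1-q)\,d^0 .
\]
Since $F(s)/s^2$ decreases, $F(b)\geq qF(B)$. Hence, by \eqref{levels2},
\[
(N-2)F(b)+\frac\alpha2b^2\geq q\big(\sigma-2F(B)\big).
\]
Apply Lemma \ref{square}, with $y$ any maximum point of $|\Phi|$. We obtain
\begin{equation}\label{key}
\begin{split}
S_\omega[\Psi]\geq S_\omega[\Phi]\geq{}& q\,\sigma+(1-q)\,d^0\\
&+2q\big(F(m)-F(B)\big)+\frac12\big\|\Phi'+\ve k(|\Phi|)\Phi\big\|^2 .
\end{split}
\end{equation}
The terms in the second line are nonnegative, so
$S_\omega[\Psi]\geq\min\{\sigma,d^0\}$. If $\alpha\leq\alpha^*$, this minimum
is $\sigma=S_\omega[\Psi_\omega]$ by \eqref{threshold}. Since
$\Psi_\omega\in\NN_\omega$, it is a minimizer.
\end{proof}

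\begin{proof}[Proof of Theorem \ref{main} (ii) and (iii)]
Inequality \eqref{key} holds on both sides of the threshold. Suppose that
$\Psi\in\NN_\omega$ and $S_\omega[\Psi]=\min\{\sigma,d^0\}$. Then
$\Phi=\Psi$ by \eqref{ray}, and both terms in the second line of \eqref{key}
vanish. Viewing $\Psi'=-\ve k(|\Psi|)\Psi$ as a linear equation with a
bounded real coefficient, we get
\begin{equation}\label{expo}
\psi_j(x)=\Psi(0)\exp\Big(-\int_0^x\ve\,k(|\psi_j|)\Big).
\end{equation}
As $\Psi\neq0$, this forces $q>0$. Therefore $m=B<A$, and so $q=1$. Now
\eqref{key} gives $\min\{\sigma,d^0\}\geq\sigma$, that is,
$\alpha\leq\alpha^*$.

Moreover $b=m$, so we may take $y$ at the vertex, and \eqref{expo} holds with
$\ve=1$. After multiplying $\Psi$ by a constant phase, each $\psi_j$ takes
values in $(0,B]$ and solves $u'=-k(u)u$, $u(0)=B$. The function $s\,k(s)$ is
Lipschitz on $[0,B]$, so $\psi_j=\phi(\cdot+a)$ by \eqref{ode}. This proves
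(ii). It also shows that $S_\omega>d^0$ on $\NN_\omega$ when
$\alpha>\alpha^*$.

It remains to approach the level $d^0$. By \eqref{ode},
$\int_\RE(\phi'^2+\omega\phi^2)=\int_\RE|\phi|^{2\mu+2}$. Choose real,
compactly supported functions converging to $\phi$ in $H^1(\RE)$. After
multiplication by constants tending to $1$, they satisfy the same identity.
Translate each of them into the interior of the first edge and extend it by
zero. This gives a sequence in $\NN_\omega$ whose action tends to $d^0$.
\end{proof}

\begin{remark}
If $B\|\Psi\|_\infty\leq A|\Psi(0)|$, then $q=1$ and \eqref{key} gives
$S_\omega[\Psi]\geq\sigma$. Since $B<A$, the condition holds in a
neighborhood of $\Psi_\omega$. Thus $\Psi_\omega$ remains a local minimizer
on $\NN_\omega$ for $\alpha^*<\alpha<0$. The existence of such a local
minimum was conjectured in the introduction of \cite{ACFN}; the counterpart
at fixed mass is proved in \cite{ACFN3}.
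\end{remark}

\begin{remark}
On a single half-line ($N=1$), the state $\Psi_\omega$ is a minimizer for all
$-\sqrt\omega<\alpha<0$. Indeed, with the same $\lambda$ we have
$b\leq B\leq m$, and the boundary terms in \eqref{id} satisfy
$2F(m)-F(b)+\frac\alpha2b^2\geq F(B)+\frac\alpha2B^2=\sigma$.
\end{remark}

\section{Stability of Ground States}\label{s:stab}

In this section we first show that the square in \eqref{id} controls the
distance from $\Psi_\omega$, and then construct a Lyapunov functional. The
idea of attaching a frequency to each nearby function and using the convexity
of $\sigma$ goes back to Shatah \cite{Sh}; here the frequency is read off the
value at the vertex. Penalizing the square of the mass defect is standard,
see \cite{St}. For a related approach to kinks on the line, based on
controlling the infimum of the modulus, see \cite{Ch}.

Fix $A_1\in(B,A)$ and put $c=k(A_1)>0$. The constants $C$ below depend only
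on $N,\mu,\alpha,\omega$ and $A_1$.

\begin{lem}\label{gronwall}
If $\Phi\in\EE$ and $\|\Phi\|_\infty\leq A_1$, then
\[
\|\Phi-\Psi_\omega\|_{H^1}\leq
C\Big(|\Phi(0)-B|+\big\|\Phi'+k(|\Phi|)\Phi\big\|\Big).
\]
\end{lem}

\begin{proof}
Let $u$ be a component of $\Phi$, and set $v=\phi(\cdot+a)$, $w=u-v$ and
$f=u'+k(|u|)u$. By \eqref{ode},
\[
w'+k(|u|)\,w+\big(k(|u|)-k(v)\big)v=f .
\]
Since $k\geq c$ on $[0,A_1]$, we have
$|k(|u|)-k(v)|\leq C\big||u|^{2\mu}-v^{2\mu}\big|$. The right-hand side is at
most $C|w|$ if $2\mu\geq1$. If $2\mu<1$ it is at most $Cv^{2\mu-1}|w|$,
because $|z^{2\mu}-1|\leq|z-1|$ for $z\geq0$. Hence
$(k(|u|)-k(v))v=hw$ for a measurable $h$ with
$|h|\leq Cv^{\min\{1,2\mu\}}$. As $v$ decays exponentially,
$\|h\|_{L^1}+\|h\|_{L^\infty}\leq C$. Solving the linear equation
$w'+(k(|u|)+h)w=f$, we find
\[
|w(x)|\leq e^{\|h\|_{L^1}}\Big(e^{-cx}|w(0)|
+\int_0^xe^{-c(x-\xi)}|f(\xi)|\,d\xi\Big).
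\]
Young's convolution inequality gives
$\|w\|_{L^2}\leq C(|w(0)|+\|f\|_{L^2})$, and the equation gives the same
bound for $w'$. We conclude by summing over the edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
We write $k_\nu,A_\nu,B_\nu$ for $k,A,B$ at frequency $\nu$. Let $\Phi\in\EE$
with $D(\Phi)$ small. Since $E$, $M$ and $D$ are phase invariant, we may
assume that $b:=\Phi(0)>0$. Define
\[
\nu=\frac{\alpha^2}{N^2}+\frac{b^{2\mu}}{\mu+1},
\qquad\text{so that}\qquad B_\nu=b .
\]
As $D(\Phi)\to0$, both $b$ and $\|\Phi\|_\infty$ tend to $B$, and
$\nu\to\omega$. So we may assume that $\|\Phi\|_\infty\leq A_1<A_\nu$. Use
Lemma \ref{square} and \eqref{levels2} at frequency $\nu$, with $y$ at the
vertex:
\begin{equation}\label{exact}
S_\nu[\Phi]=\sigma(\nu)+R,\qquad
R:=\frac12\big\|\Phi'+k_\nu(|\Phi|)\Phi\big\|^2 .
\end{equation}
We have $|b-B|\leq C|\nu-\omega|$, and $|k_\nu-k|\leq|\nu-\omega|/c$ on
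$[0,A_1]$. Lemma \ref{gronwall} therefore yields
\begin{equation}\label{dist}
D(\Phi)^2\leq C\big(R+(\nu-\omega)^2\big).
\end{equation}

Put $\Delta=M[\Phi]-M[\Psi_\omega]$. Since $S_\omega=S_\nu-(\nu-\omega)M$,
and $\sigma'(\omega)=M[\Psi_\omega]$ by \eqref{first}, identity \eqref{exact}
becomes
\[
S_\omega[\Phi]-\sigma(\omega)=R
+\big[\sigma(\nu)-\sigma(\omega)-\sigma'(\omega)(\nu-\omega)\big]
-(\nu-\omega)\Delta .
\]
Let $\kappa=\sigma''(\omega)/8>0$. For $\nu$ near $\omega$ the bracket is at
least $2\kappa(\nu-\omega)^2$, while
$(\nu-\omega)\Delta\leq\kappa(\nu-\omega)^2+\Delta^2/(4\kappa)$. Thus
\begin{equation}\label{lyap}
L[\Phi]:=S_\omega[\Phi]-\sigma(\omega)+\frac{\Delta^2}{4\kappa}
\geq R+\kappa(\nu-\omega)^2 .
\end{equation}
The functional $L$ is phase invariant and of class $C^2$ on $\EE$, regarded
as a real Hilbert space. It vanishes at $\Psi_\omega$ together with its
derivative. In view of \eqref{dist} and \eqref{lyap}, there are $\eta>0$ and
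$K\geq1$ such that
\[
K^{-1}D(\Phi)^2\leq L[\Phi]\leq K\,D(\Phi)^2
\qquad\text{whenever } D(\Phi)\leq\eta .
\]

Now $L$ depends only on $E$ and $M$, so it is constant along $\Phi_t$. If
$D(\Phi_0)<\delta:=\eta/K$, then $D(\Phi_t)\leq K\,D(\Phi_0)<\eta$ as long as
$D(\Phi_t)\leq\eta$. By continuity, the bound holds on all of $[0,T)$.
\end{proof}

\appendix
\section{Derivatives of the action level}\label{app}

Here we compute $\sigma'$ and $\sigma''$, recovering the slope formula of
\cite[Section 6]{ACFN}. By \eqref{levels2},
$\sigma=\int_0^B(Nk(s)+\alpha)s\,ds$. The integrand vanishes at $s=B$, and
$\partial_\omega k=1/(2k)$. Substituting first $s=\phi(x)$ and then
$t=\tanh(\mu\sqrt\omega\,x)$, we get
\begin{equation}\label{first}
\sigma'(\omega)=\frac N2\int_0^B\frac{s\,ds}{k(s)}=M[\Psi_\omega]
=c_0\,\omega^{\frac1\mu-\frac12}\int_\tau^1(1-t^2)^{\frac1\mu-1}dt ,
\end{equation}
where $c_0=N(\mu+1)^{1/\mu}/(2\mu)$. Since $d\tau/d\omega=-\tau/(2\omega)$,
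\[
\sigma''(\omega)=c_0\,\omega^{\frac1\mu-\frac32}
\Big[\Big(\frac1\mu-\frac12\Big)\int_\tau^1(1-t^2)^{\frac1\mu-1}dt
+\frac\tau2(1-\tau^2)^{\frac1\mu-1}\Big].
\]
For $\mu\leq2$ the bracket is positive. For $\mu>2$ both of its terms
increase strictly with $\tau$. Their sum is negative at $\tau=0$ and tends to
$+\infty$ as $\tau\to1$, so it has exactly one zero $\tau^*\in(0,1)$. In this
case $\sigma''(\omega)>0$ if and only if
$\omega<\omega^*:=\alpha^2/(N\tau^*)^2$.

\end{document}
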